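\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The two-channel string recoupling and the hidden-charm four-quark states near close thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\maketitle

\begin{abstract}
In the Extended Recoupling Model the charmonium-like states near two close thresholds come from repeated rearrangement of the confining strings, with a transition probability $z$ fitted to each state. We prove that in the four-quark Hamiltonian with instantaneous recoupling such a state must exist, and no transition strength has to be chosen. For oscillator strings and arbitrary quark masses, coinciding thresholds give a bound state if the summed squared radii of the two meson pairs differ by at most a factor $3/2$. If the four meson frequencies lie between $\omega_0$ and $5\omega_0/4$, the state persists for every threshold splitting $\Delta<W=\omega_0/12$ and is bound by more than $(W-\Delta)^2/4W$. For linear strings, binding at coinciding thresholds is proved for all quark mass ratios up to 6. With measured meson masses $W=37.5$ MeV, which covers the $1^+$ channels $J/\psi\,\omega$, $J/\psi\,\rho$, $J/\psi K^*$, $J/\psi\,\phi$ and corresponds to $z>0.18$ GeV$^2$ in all four. The resulting mass limits lie below $X(3872)$ and $Z_{cs}(3985)$, so the instantaneous recoupling is stronger than these states require.
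\end{abstract}

\section{Introduction}

Several charmonium-like states have been found at energies where a hidden-charm and an open-charm threshold almost coincide. The $X(3872)$ lies within 10 MeV of the $D\bar D^*$, $J/\psi\,\rho$ and $J/\psi\,\omega$ thresholds \cite{pdg}. The $Z_{cs}(3985)$ lies between the $D_s\bar D^*$ and $J/\psi K^*$ thresholds \cite{bes}. In each case the two meson pairs contain the same four quarks and differ in the way the strings connect them. The question is whether such a coincidence is by itself enough to create a state.

Badalian and Simonov \cite{bs} described near-threshold states in the Extended Recoupling Model (ERM) of \cite{sim}, where one meson pair turns into the other and back any number of times. Below both thresholds $E_1,E_2$ the ERM amplitude has a pole at
\be
(\nu_1+\kappa_1)(\nu_2+\kappa_2)=z,\qquad \kappa_i=\sqrt{2\mu_i(E_i-E)},
\label{erm}
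\ee
where $\mu_i$ is the reduced mass of the pair $i$ and $\nu_i$ is found from Gaussian meson wave functions. The transition probability $z$ was chosen for each resonance, between 0.09 and 0.35 GeV$^2$, and it remains a fitting parameter in the later work \cite{bs2}. For small $z$ Eq.~(\ref{erm}) has no solution, so the ERM does not tell whether the recoupling is strong enough to bind.

The role of the $J/\psi\,\rho$ and $J/\psi\,\omega$ channels in $X(3872)$ was pointed out by Swanson \cite{swanson}, who combined quark exchange with pion exchange. In effective field theory \cite{dgz} and in the Born--Oppenheimer and diabatic approaches \cite{bo} the strength of the interaction is taken from data or from the lattice. The recent survey \cite{rvv} notes that quark rearrangement has rarely been brought to a quantitative level.

A recoupling dynamics with no free strength is given by the flip-flop model \cite{flip,lenz}, whose change of string configuration is seen on the lattice \cite{lat}. Lenz et al.\ \cite{lenz} found a bound state for equal masses and oscillator strings. For linear strings Vijande, Valcarce and Richard \cite{vvr} found numerically that $QQ\bar q\bar q$ is bound, and Ay, Richard and Rubinstein \cite{arr} proved this for $M/m>6402$, with the connected string included. For the hidden-flavor system $Q\bar Qq\bar q$ no binding was found in \cite{vvr} beyond $M/m\approx1.2$. In \cite{cvv}, where the ordering of the two thresholds is discussed, the many-body confining forces were concluded to work against such states.

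Here we show that for hidden flavor the obstacle is the splitting of the thresholds. When they are close, as they are for the physical $1^+$ channels, the recoupling binds also for very unequal quark masses. The proof is analytic and gives explicit limits on the binding energy and on $z$. It is a result about the flip-flop Hamiltonian, whose limitations are discussed at the end.

The paper is organized as follows. In section 2 the four-quark problem is reduced to an inequality in one variable. It is evaluated for oscillator strings in section 3 and for linear strings in section 4. Section 5 deals with the hidden-charm channels and section 6 contains the conclusions. The integrals are estimated in two Appendices.

\section{The recoupling Hamiltonian}

Let 1, 2 be quarks and 3, 4 antiquarks, with masses $m_k$, separations $\br_{kl}=\br_k-\br_l$ and reduced masses $\mu_{kl}$. The pair 1 consists of the mesons (13), (24), and the pair 2 of the mesons (14), (23). At every position of the quarks the strings take the arrangement of lower energy,
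\be
H=T+\min(U_1,U_2),\qquad U_1=V_{13}+V_{24},\qquad U_2=V_{14}+V_{23}.
\label{H}
\ee
Here $T$ is the nonrelativistic kinetic energy in the c.m.\ frame. Each $V_{kl}$ is a confining potential plus a constant, which is fixed by the mass of the meson $(kl)$ and includes its spin-spin energy. Let $\Phi_i>0$ be the product of the two meson ground states of the pair $i$. Then $(T+U_i)\Phi_i=E_i\Phi_i$, where $E_i$ is the physical threshold.

For oscillator and for linear strings the spectrum below $E_{\min}=\min(E_1,E_2)$ is discrete. To see this, cover the directions in the nine-dimensional space by a narrow cone around $\br_{13}=\br_{24}=0$, a narrow cone around $\br_{14}=\br_{23}=0$, and the remainder. At a large distance $\ell$ one has $H=T+U_i\ge E_i$ in the $i$-th cone, while in the remainder the potential tends to infinity. A smooth partition of unity costs $O(\ell^{-2})$. By Persson's theorem the continuum starts at the limit of the lowest energy outside a growing ball \cite{cfks}, and this limit is at least $E_{\min}$. It is therefore enough to find $\psi$ with $\langle\psi|H-E|\psi\rangle<0$ for some $E\le E_{\min}$.

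We introduce the recoupling coordinate $t=\ln(\Phi_1/\Phi_2)$, whose origin can be shifted by changing the normalizations, and take
\be
\psi=\Phi_1h_1(t)\quad(t>0),\qquad \psi=\Phi_2h_2(-t)\quad(t<0),\qquad h_i(0)=1.
\label{psi}
\ee
This function is continuous. The use of threshold solutions as factors of a trial function is familiar from bent waveguides \cite{gj}. The coordinate $t$ lets us join them when the two channels are not related by any symmetry.

Put $\D(f,g)=\sum_k\nabla_kf\cdot\nabla_kg/2m_k$ and $\D(f)=\D(f,f)$. Replacing $\min(U_1,U_2)$ by $U_1$ for $t>0$ and by $U_2$ for $t<0$ can only raise the energy. Integration by parts gives
\begin{align*}
\int_{t>0}\left[\D(\psi)+(U_1-E)\psi^2\right]={}&\int_{t>0}\Phi_1^2\left[\D(t)h_1'^2+(E_1-E)h_1^2\right]\\
&-\int\delta(t)\,\Phi_1^2\,\D(\ln\Phi_1,t).
\end{align*}
For $t<0$ the surface term is $+\int\delta(t)\Phi_2^2\D(\ln\Phi_2,t)$. Since $\Phi_1=\Phi_2$ on the surface, we obtain
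\be
\langle\psi|H-E|\psi\rangle\le\sum_{i=1,2}\int_0^\infty\left[P_i(u)h_i'^2+(E_i-E)Q_i(u)h_i^2\right]du-P_0,
\label{main}
\ee
where, with the upper sign for $i=1$,
\be
P_i(u)=\int\Phi_i^2\,\D(t)\,\delta(u\mp t),\qquad Q_i(u)=\int\Phi_i^2\,\delta(u\mp t),
\label{PQ}
\ee
and $P_0=P_1(0)=P_2(0)>0$. The term $-P_0$ is the attraction due to the recoupling. It takes the place of $z$, but it is fixed by the meson wave functions. The derivation of (\ref{main}) uses no special form of the potentials.

\section{The oscillator strings}

Let $V_{kl}=\frac12\mu_{kl}\omega_{kl}^2r_{kl}^2+{\rm const}$. The meson wave functions are then Gaussians, as in the ERM, with $\beta_{kl}^2=\mu_{kl}\omega_{kl}$. All masses and frequencies are independent. For the pair 1 we define
\be
s_1=\beta_{13}^{-2}+\beta_{24}^{-2},\qquad \theta_1=\frac{\beta_{13}^2}{\beta_{13}^2+\beta_{24}^2},
\ee
\be
\Omega_1=\theta_1\omega_{13}+(1-\theta_1)\omega_{24},\qquad
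y_1=(1-\theta_1)\omega_{13}+\theta_1\omega_{24}=\frac1{s_1}\sum_k\frac1{m_k},
\ee
and the same for the pair 2. Note that $\frac32s_i$ is the sum of the mean $r_{kl}^2$ of the two mesons. The difference between the pairs is measured by
\be
\tau=\frac{s_1-s_2}{s_1+s_2}=\frac{y_2-y_1}{y_1+y_2},\qquad
\eta=\frac{|\Omega_1-\Omega_2|}{2\bar\Omega},\qquad
\Omega_3=\frac{(y_1-y_2)^2}{y_1+y_2},
\ee
where $\bar\Omega=(\Omega_1+\Omega_2)/2$.

The vector $\mathbf S=\br_{13}+\br_{24}=\br_{14}+\br_{23}$ is common to both pairs. We take as coordinates
\[
\bx_1=\sqrt{\theta_1}\,\beta_{13}\br_{13}-\sqrt{1-\theta_1}\,\beta_{24}\br_{24},
\]
the analogous $\bx_2$, and $\bx_3=\mathbf S\,(s_1^{-1}+s_2^{-1})^{1/2}$. Then $\Phi_i\propto\exp(-\bx_i^2/2-\mathbf S^2/2s_i)$. We normalize $\int\Phi_1\Phi_2=1$. With this weight the variables $\xi_j=\bx_j^2/2$ are independent, each with the density $f(x)=2\sqrt{x/\pi}\,e^{-x}$. The ratio of the normalizations is chosen so that
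\be
t=\xi_2-\xi_1+v,\qquad v=\tau\left(\xi_3-\tfrac32\right).
\label{t}
\ee
Direct differentiation gives $\D(t)=\Omega_1\xi_1+\Omega_2\xi_2+\Omega_3\xi_3$, plus terms $\bx_j\cdot\bx_{j'}$ with $j\ne j'$, which drop out of (\ref{PQ}) by parity.

In Appendix 1 it is shown that
\be
P_i(u)\le P_0R^3,\qquad Q_i(u)\le\lambda_iP_0R,\qquad R=\sqrt{1+u/a_i},
\label{maj}
\ee
where
\be
a_i=\left(\frac{P_0}{C_i}\right)^{2/3},\qquad
\lambda_i=\frac{L_i}{P_0}\sqrt{\frac{\max(a_i,b)}{2\pi}},\qquad b=\tfrac34+\tfrac32|\tau|,
\label{al}
\ee
\be
C_1=\frac{L_1}{\sqrt{2\pi}}\left[\Omega_2+c\,(\Omega_1-\Omega_2)_++\frac{0.97\,\Omega_3}{1-\tau}\right],\qquad
L_1=\frac{e^{-3\tau/2}}{(1-\tau)^{3/2}}.
\label{C}
\ee
Here $x_+=\max(x,0)$, and $C_2,L_2$ follow by $1\leftrightarrow2$, $\tau\to-\tau$. The number $c$ equals $\frac23x_*f(x_*)$ at $x_*=\frac32(1-\Omega_{\min}/\Omega_{\max})$, where $\Omega_{\min},\Omega_{\max}$ are the smaller and the larger of $\Omega_1,\Omega_2$. It grows with $x_*$, and $c<0.31$ always.

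With (\ref{maj}) each integral in (\ref{main}) is bounded by that of a free three-dimensional motion,
\[
\frac{P_0}{2a_i}\int_1^\infty R^2\left[\left(\frac{dh_i}{dR}\right)^2+q_i^2h_i^2\right]dR,\qquad q_i=2a_i\sqrt{\lambda_i(E_i-E)}.
\]
For $h_i=R^{-1}e^{-q_i(R-1)}$ this equals $P_0(1+q_i)/2a_i$. Hence {\it there is a four-quark bound state below $E<E_{\min}$ whenever}
\be
\sum_{i=1,2}\left[\frac1{2a_i}+\sqrt{\lambda_i(E_i-E)}\right]<1.
\label{cond}
\ee
This condition replaces (\ref{erm}) and has no adjustable quantity. For equal masses and frequencies $1/a_i=(\pi/8)^{1/3}=0.732<1$, and one recovers the binding found in \cite{lenz}.

The left side of (\ref{cond}) decreases with $P_0$, so a lower bound on $P_0$ is sufficient. For $|\tau|\le1/5$ Appendix 1 gives, with $L=\max(L_1,L_2)$,
\be
P_0\ge\frac{2\bar\Omega}{\pi}\left[1-\tfrac38\tau^2(1+2\eta)\right]+0.420\,\Omega_3,
\label{P0}
\ee
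\be
\bar C\equiv\frac{C_1+C_2}2\le\frac{L\,(1+c\eta)}{\sqrt{2\pi}}\,\bar\Omega+0.416\,\Omega_3.
\label{Cbar}
\ee
We shall also use
\be
\frac1{2a_1}+\frac1{2a_2}\le\left(\frac{\bar C}{P_0}\right)^{2/3},\qquad
\lambda_i\le\left(\frac{L}{\sqrt{2\pi}\,P_0}\right)^{2/3}\Omega_{\min}^{-1/3}.
\label{aux}
\ee
The first inequality is the concavity of $x^{2/3}$. The second holds for $a_i\ge b$ and follows from $C_i\ge L_i\Omega_{\min}/\sqrt{2\pi}$.

\medskip\noindent
{\bf Statement 1.} {\it Let the four masses and the four frequencies be arbitrary, with $2/3\le s_1/s_2\le3/2$. If $E_1=E_2$, the Hamiltonian (\ref{H}) has a bound state.}

\medskip
Indeed, here $|\tau|\le1/5$, $\eta\le1$ and $L\le1.036$, so that
\[
\bar C\le0.542\,\bar\Omega+0.416\,\Omega_3<0.607\,\bar\Omega+0.420\,\Omega_3\le P_0.
\]
By (\ref{aux}) the condition (\ref{cond}) holds for $E$ slightly below the threshold, which proves the statement.

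For a flavor-independent spring constant $s_1\propto\mu_{13}^{-1/2}+\mu_{24}^{-1/2}$. The sum of the two $1/\mu_{kl}$ is the same in both pairs, so $s_1/s_2$ lies between $1/\sqrt2$ and $\sqrt2$. In this case Statement 1 holds for all four masses without restriction.

\medskip\noindent
{\bf Statement 2.} {\it Let the masses be arbitrary and $\omega_0\le\omega_{kl}\le\frac54\omega_0$ for all four mesons. If $\Delta=|E_1-E_2|<W=\omega_0/12$, there is a bound state with the mass}
\be
M<E_{\min}-\frac{(W-\Delta)^2}{4W}.
\label{mass}
\ee

Now $\Omega_1,\Omega_2,y_1,y_2$ all lie in $[\omega_0,\frac54\omega_0]$. Therefore
\[
|\tau|,\,\eta\le\tfrac19,\qquad \Omega_3\le\omega_0/36,\qquad L\le1.0101,\qquad c\le0.092.
\]
From (\ref{P0}) and (\ref{Cbar}),
\[
\frac{\bar C}{P_0}\le\frac{0.4071\,\bar\Omega+0.416\,\Omega_3}{0.633\,\bar\Omega+0.420\,\Omega_3}<0.650,\qquad 0.650^{2/3}<0.7504.
\]
Also $C_i<0.47\,\bar\Omega<P_0$, so that $a_i>1>b$ and $\lambda_i\le0.741/\omega_0$. Since $0.7504+\sqrt{0.741/12}<1$, the condition (\ref{cond}) holds at the energy where $\sqrt{E_1-E}+\sqrt{E_2-E}=\sqrt W$. This energy is the right side of (\ref{mass}), and the statement is proved.

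\section{The linear strings}

We turn to $V_{kl}=\sigma r_{kl}+{\rm const}$, the potential of \cite{vvr}. In (\ref{psi}) we now use the best Gaussian for each meson, $\beta_{kl}^2=\mu_{kl}\omega_{kl}$ with
\be
\omega_{kl}=\left(\frac{16\sigma^2}{9\pi\mu_{kl}}\right)^{1/3},
\ee
and we write
\be
\sigma r_{kl}=\tfrac12\mu_{kl}\omega_{kl}^2r_{kl}^2+\tfrac34\omega_{kl}+w_{kl}.
\label{w}
\ee
The Gaussian energy is $\frac94\omega_{kl}$. The exact one, given by the first zero of the Airy function, is $2.33811(\sigma^2/2\mu_{kl})^{1/3}=2.24360\,\omega_{kl}$. Thus the oscillator part of (\ref{w}) has the thresholds $E_i+\delta_i$, where $E_i$ are the exact thresholds of the linear problem and
\be
\delta_1\le0.00641(\omega_{13}+\omega_{24}),\qquad \delta_2\le0.00641(\omega_{14}+\omega_{23}).
\ee

The remainders $w_{kl}$ add two terms $J_1,J_2$ to (\ref{main}). Appendix 2 shows that $J_i\le\lambda_iP_0\,j_i$ for $|\tau|\le0.035$, where
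\be
j_1=0.161\left[\frac{\theta_1^2\omega_{13}+(1-\theta_1)^2\omega_{24}}{16}+|\tau|\sqrt{\omega_{13}^2+\omega_{24}^2}\right]
\label{j}
\ee
and $j_2$ is analogous. The condition for a state below $E\le E_{\min}$ becomes
\be
\sum_{i=1,2}\left[\frac1{2a_i}+\sqrt{\lambda_i(E_i+\delta_i-E)}+\lambda_ij_i\right]<1.
\label{condlin}
\ee

\medskip\noindent
{\bf Statement 3.} {\it For linear strings let the largest of the four quark masses be at most 6 times the smallest. If $E_1=E_2$, the Hamiltonian (\ref{H}) has a bound state.}

\medskip
The sum of the cubes of the two frequencies is the same in both pairs. We denote it by $2\omega_0^3$ and use units $\omega_0=1$. The frequencies $\omega,\omega'$ of one pair have a ratio at most $6^{1/3}$, and $\beta^2\propto\omega^{-2}$. Hence
\[
\Omega_i=\frac{\omega\omega'(\omega+\omega')}{\omega^2+\omega'^2},\qquad y_i=\frac2{\omega^2+\omega'^2}.
\]
Both are monotonic in the ratio of the frequencies. Their extreme values are reached at $(\omega,\omega')=(1,1)$ and $(0.6586,1.1968)$, which gives
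\[
0.783\le\Omega_i\le1,\qquad 1\le y_i\le1.072,\qquad 0.23\le\theta_i\le0.77,\qquad \omega+\omega'\le2.
\]
It follows that $|\tau|\le0.035$, $\eta\le0.122$, $\Omega_3\le0.0026$, $L\le1.001$ and $c\le0.101$. Then $P_0\ge0.636\,\bar\Omega$, $\bar C\le0.406\,\bar\Omega$, and again $a_i>1>b$. Further,
\[
\lambda_i\le0.937,\qquad \delta_i\le0.0129,\qquad j_i\le0.0158.
\]
At $E=E_1=E_2$ the left side of (\ref{condlin}) is at most $0.742+0.220+0.030<1$, and the statement is proved.

For given masses (\ref{condlin}) also yields a range of splittings. For the $c\bar cq\bar q$ system with $m_c/m_q=5$ one has $|\tau|=0.0292$, $\Omega_3=0.0018$, $P_0\ge0.578$, and the other quantities are listed in Table~\ref{tab1}.

\begin{table}[h!]
\caption{The parameters of (\ref{condlin}) for $m_c/m_q=5$, in units $\omega_0=1$. The last five columns are upper bounds.}
\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
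pair & $\omega,\ \omega'$ & $\Omega_i$ & $C_i$ & $1/a_i$ & $\lambda_i$ & $\delta_i$ & $j_i$\\\hline
$(c\bar c)(q\bar q)$ & 0.693, 1.186 & 0.819 & 0.400 & 0.783 & 0.781 & 0.0121 & 0.0112\\
$(c\bar q)(q\bar c)$ & 1, 1 & 1 & 0.334 & 0.694 & 0.830 & 0.0129 & 0.0117\\\hline
\end{tabular}
\end{center}
\end{table}

With these numbers (\ref{condlin}) holds if
\be
\sqrt{0.781(E_1-E+0.0121)}+\sqrt{0.830(E_2-E+0.0129)}<0.243.
\ee
At $E=E_{\min}$ this is true for $\Delta\le0.012$, whichever threshold is the lower one. For $m_q=0.3$ GeV, $m_c=1.5$ GeV and $\sigma=0.18$ GeV$^2$ one has $\omega_0=419$ MeV, so the state is bound for $\Delta\le5$ MeV.

Two comparisons with \cite{vvr} can be made. For equal masses, in the units $m=\sigma=1$, (\ref{condlin}) guarantees a binding energy of 0.010, and the numerical value of \cite{vvr} is 0.032. For $m_c/m_q=5$ with no constants in the potentials, as in \cite{vvr}, the thresholds would be 114 MeV apart. This is far outside our range, so there is no conflict with the absence of binding found there.

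\section{The hidden-charm channels}

The constants in $V_{kl}$ depend on the meson spins, so in general they are matrices which do not commute. There is one $J=1$ state for which this difficulty is absent. The state with $S_{c\bar c}=S_{q\bar q}=1$ coincides with the combination of $D\bar D^*$ and $D^*\bar D$ of positive $C$ parity \cite{vol}. It has definite thresholds in both pairs, and (\ref{H}) applies to it directly. The ground state has no nodes and no orbital angular momentum, so $J^P=1^+$.

We use isospin-averaged masses \cite{pdg}. We neglect the widths of the light mesons, the annihilation of light quarks, and the 2.5 MeV between the $D_s\bar D^*$ and $D_s^*\bar D$ thresholds. The frequencies $\omega_{kl}$ are taken from the first orbital excitations, $M(2^+)-M(1^-)$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
meson & $J/\psi$ & $D^*$ & $D_s^*$ & $\omega$ & $\rho$ & $K^*$ & $\phi$\\\hline
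$\omega_{kl}$ (MeV) & 459 & 453 & 457 & 493 & 543 & 536 & 498\\\hline
\end{tabular}
\end{center}
Statement 2 applies with $\omega_0=450$ MeV, giving $W=37.5$ MeV. The quark masses are not needed.

The pole of (\ref{erm}) moves down as $z$ grows. Hence the limit (\ref{mass}) gives the smallest $z$ with which the ERM could reproduce the ground state of (\ref{H}). We take $(\nu_1,\nu_2)$ from \cite{bs}: $(0.21,0.46)$ GeV in the channels 1 and 2, $(0.23,0.41)$ GeV in the channel 3, and $(0.265,0.41)$ GeV in the channel 4, where the value for $D_s^*\bar D_s^*$ is used. The results are collected in Table~\ref{tab2}.

\begin{table}[h!]
\caption{The $1^+$ channels with oscillator strings. Energies are in MeV and $z$ is in GeV$^2$.}
\label{tab2}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$N$ & transition & $E_1$ & $E_2$ & $\Delta$ & $M$ & $z$\\\hline
1 & $J/\psi\,\omega\leftrightarrow D\bar D^*$ & 3879.6 & 3875.8 & 3.8 & $<3868.3$ & $>0.19$\\
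2 & $J/\psi\,\rho\leftrightarrow D\bar D^*$ & 3872.2 & 3875.8 & 3.6 & $<3864.6$ & $>0.18$\\
3 & $J/\psi K^*\leftrightarrow D_s\bar D^*,\,D_s^*\bar D$ & 3990.5 & 3978.2 & 12.3 & $<3974.0$ & $>0.19$\\
4 & $J/\psi\,\phi\leftrightarrow D_s\bar D_s^*$ & 4116.4 & 4080.6 & 35.8 & $<4080.6$ & $>0.20$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{description}
\item{\bf 1)} This is the channel of $X(3872)$. Since $\Delta<5$ MeV, the state is bound also for the linear strings of section 4. The oscillator limit is 3 MeV below the measured mass, 3871.6 MeV.

\item{\bf 2)} This state is also bound for both types of strings. In \cite{bs} this chain was assigned to $Z_c(3900)$. However, $J/\psi\,\rho$ has negative $G$ parity, while $Z_c(3900)$ decays to $J/\psi\,\pi$. The state is therefore the isovector partner of $X(3872)$. The large width of the $\rho$, omitted here, should affect it strongly.

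\item{\bf 3)} These are the thresholds of $Z_{cs}(3985)$. The limit is 8 MeV below the measured mass, 3982.5 MeV \cite{bes}. Here and in the next case we have proved binding only for oscillator strings.

\item{\bf 4)} The $1^{++}$ state lies below the $D_s\bar D_s^*$ threshold, so we do not identify it with $X(4140)$. This case is at the edge of our range and needs $\omega_0>430$ MeV.
\end{description}

The four lower limits on $z$ are nearly equal. They lie at the lower end of the interval $0.2$--$0.45$ GeV$^2$ proposed in \cite{bs}, and are about twice the values $0.10$ and $0.09$ GeV$^2$ used there for the thresholds 2 and 3.

\section{Conclusions and an outlook}

We have shown that in the Hamiltonian (\ref{H}) the closeness of two rearrangement thresholds is a sufficient condition for a four-quark bound state. The result holds for arbitrary quark masses with oscillator strings of comparable sizes, and for mass ratios up to 6 with linear strings. It includes the hidden-charm systems, where earlier calculations with this model found no binding. The existence of a state, which in the ERM depends on a fitted $z$, here follows from the meson masses and level spacings.

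Our results are upper limits on masses. We have not calculated widths. Nothing is claimed for $T_{cc}(3875)$, for the scalar states, for the $2^{++}$ channels, whose splittings exceed 100 MeV, or for the high $c\bar c$ excitations considered in \cite{bs}. The Coulomb term and the relativistic corrections enter only through the constants and the frequencies.

The main physical assumption is that the color field follows the quarks instantaneously. A dynamical treatment of color weakens the attraction \cite{color}, and our statements do not extend to it. The data point the same way: $X(3872)$ and $Z_{cs}(3985)$ lie above the limits of Table~\ref{tab2}, so (\ref{H}) overbinds them. A quantitative description of these states has to include a finite rate of the recoupling. The inequality (\ref{main}) can also be used with the exact wave functions of the linear plus Coulomb potential, which we have not done here.

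\section*{Appendix 1. The functions $P_i$, $Q_i$ and the constant $P_0$}
\setcounter{equation}{0}\def\theequation{A.\arabic{equation}}

We consider the pair 1; the pair 2 follows by symmetry. Brackets denote the average over the $\xi_j$ with the density $f$, so that $L_1=\langle e^v\rangle$. Put $Y=\xi_1-v$. Since $\Phi_1^2=\Phi_1\Phi_2e^t$ and $t=\xi_2-Y$, the integration over $\xi_2$ gives
\be
Q_1(u)=\frac2{\sqrt\pi}\left\langle e^{-Y}(u+Y)_+^{1/2}\right\rangle,
\label{Q1}
\ee
\be
P_1(u)=\frac2{\sqrt\pi}\left\langle e^{-Y}(u+Y)_+^{1/2}\left[\Omega_2(u+Y)+\Omega_1\xi_1+\Omega_3\xi_3\right]\right\rangle.
\label{P1}
\ee

{\bf The bound on $Q_1$.} One has $\langle e^{-Y}\cdots\rangle=2^{-3/2}L_1\langle\cdots\rangle_1$, where $\langle\cdots\rangle_1$ is the normalized average over the ground states of the two mesons of the pair 1. In it $2\xi_1$ and $(1-\tau)\xi_3$ have the density $f$. For $\tau\ge0$ we use $Y\le\xi_1+\frac32\tau$, and for $\tau<0$ we use $Y\le\xi_1+|\tau|\xi_3$. In both cases $\langle Y_+\rangle_1\le b$. Jensen's inequality gives $Q_1\le L_1\sqrt{(u+b)/2\pi}$, which implies the second bound in (\ref{maj}).

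{\bf The bound on $P_1$.} Write $(u+Y)_+^{3/2}=\frac32\int_{-\infty}^Y(u+\zeta)_+^{1/2}d\zeta$ and integrate (\ref{P1}) over $\xi_1$. The result is
\be
P_1(u)=\frac32\int(u+\zeta)_+^{1/2}\varrho(\zeta)\,d\zeta,
\ee
\be
\varrho(\zeta)=\frac1{\sqrt{2\pi}}\left\langle e^v\left[\Omega_2F(x)+\tfrac23\Omega_1xf(x)+\tfrac43\Omega_3\xi_3f(x)\right]\right\rangle,
\ee
where $x=2(\zeta+v)$, $F(x)=\int_x^\infty f$, and $f=0$ for $x<0$.

The function $F+\frac23xf$ decreases from 1. So for $\Omega_1\le\Omega_2$ the first two terms in the square bracket sum to at most $\Omega_2$. For $\Omega_1>\Omega_2$ their sum has the derivative $(\Omega_1-\Omega_2-\frac23\Omega_1x)f$. It is maximal at $x_*$, where it is at most $\Omega_2+c(\Omega_1-\Omega_2)$. In the last term $2f\le\sqrt{8/\pi e}<0.97$ and $\langle\xi_3e^v\rangle=\frac32L_1/(1-\tau)$. Thus $0\le\varrho\le C_1$.

We now apply the bathtub principle \cite{ll}. Fix $u$ and define $x_0$ by $P_1(u)=C_1x_0^{3/2}$. Let $d(x)=\varrho(x-u)-C_1$ for $0<x<x_0$ and $d(x)=\varrho(x-u)$ for $x>x_0$. Then $\int_0^\infty x^{1/2}d\,dx=0$, and $d$ has the sign of $x-x_0$. Therefore $\int_0^\infty x^{-1/2}d\,dx\le0$, which means
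\[
P_1'(u)=\frac34\int_0^\infty x^{-1/2}\varrho(x-u)\,dx\le\frac32C_1x_0^{1/2}.
\]
This is the inequality $(P_1^{2/3})'\le C_1^{2/3}$, and its integral is the first bound in (\ref{maj}).

Finally, $\frac12[L_1/(1-\tau)+L_2/(1+\tau)]=\frac23\langle\xi_3\cosh v\rangle$ grows with $|\tau|$ and is below 1.075 at $|\tau|=1/5$. This gives (\ref{Cbar}).

{\bf The bound on $P_0$.} In terms of the modified Bessel functions put
\[
G_1(v)=|v|K_1(|v|)=\int_0^\infty e^{-x-v^2/4x}dx,\qquad
G_2(v)=v^2K_2(|v|)=2\int_0^\infty xe^{-x-v^2/4x}dx.
\]
The density of $\xi_1-\xi_2$ at the point $v$ is
\[
\frac4\pi e^{-|v|}\int_0^\infty\sqrt{x(x+|v|)}\,e^{-2x}dx=\frac{G_1(v)}\pi,
\]
and with the extra weight $\xi_1+\xi_2$ it is $G_2(v)/\pi$. Hence
\be
P_0=\frac1\pi\left\langle\bar\Omega\,G_2(v)+\tfrac12(\Omega_1-\Omega_2)\,vG_1(v)+\Omega_3\xi_3G_1(v)\right\rangle.
\ee
The integrals show that $G_2\ge2-v^2/2$ and $e^{-|v|}\le G_1\le1$. Since $\langle v\rangle=0$ and $\langle v^2\rangle=\frac32\tau^2$, we get
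\[
\langle G_2\rangle\ge2-\tfrac34\tau^2,\qquad |\langle vG_1\rangle|=|\langle v(1-G_1)\rangle|\le\tfrac32\tau^2.
\]
The function $G_1$ is convex and decreasing in $v^2$. With the normalized weight $\frac23\xi_3$ the mean of $v^2$ is $\frac72\tau^2<0.375^2$ for $|\tau|\le1/5$. Jensen's inequality gives $\langle\xi_3G_1\rangle\ge\frac32G_1(0.375)>\frac32\cdot0.88$. Together these prove (\ref{P0}).

\section*{Appendix 2. The correction for the linear potential}

Let $w=w_{13}+w_{24}$. In the same way as in (\ref{Q1}),
\be
J_1=\int_{t>0}\Phi_1^2h_1^2\,w=2^{-3/2}L_1\langle g(Y)\,w\rangle_1,\qquad
g(Y)=\frac2{\sqrt\pi}\int_0^\infty h_1^2(u)(u+Y)_+^{1/2}du.
\label{J}
\ee
Norms below refer to $\langle\cdots\rangle_1$. For the best Gaussian $w_{kl}$ is orthogonal to 1 and to $r_{kl}^2$. Being spherically symmetric, it contains only Hermite polynomials of degree 4 and higher, and
\[
\|w_{kl}\|^2=\left[\frac94\left(\frac{3\pi}8-1\right)-\frac38\right]\omega_{kl}^2<(0.161\,\omega_{kl})^2.
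\]
So any quadratic polynomial of the coordinates may be added to $g$ in (\ref{J}). From $h_1^2\le a_1/(a_1+u)$ we have $0\le g'\le\sqrt{\pi a_1}$ for all $Y$. For $Y>0$ the Schwarz inequality gives
\[
|Yg''|=\frac Y{2\sqrt\pi}\int_0^\infty\frac{h_1^2\,du}{(u+Y)^{3/2}}\le\frac12\sqrt{\frac{a_1}{2\pi}}.
\]

We split $g(Y)=g(\xi_1)+[g(\xi_1-v)-g(\xi_1)]$ and begin with the first term. For a function $\varphi(x)$ with coefficients $\varphi_n$ in the orthonormal Laguerre polynomials of the weight $f$, one has $\langle x^2\varphi''^2\rangle=\sum n(n-1)\varphi_n^2$. Taking $\varphi(x)=g(x/2)$, we find that $g(\xi_1)$ differs from a linear function of $\xi_1$ by at most $\sqrt{a_1}/(8\sqrt\pi)$ in norm.

Against a function of $\bx_1$, the factor $w$ may be replaced by its average at fixed $\bx_1$. The vectors $\beta_{13}\br_{13}$ and $\bx_1$ are Gaussian with the correlation $\sqrt{\theta_1}$, so by Mehler's formula this average multiplies a Hermite polynomial of degree $n$ by $\theta_1^{n/2}$. For the meson (24) the factor is $(1-\theta_1)^{n/2}$ in modulus. As $n\ge4$,
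\be
|\langle g(\xi_1)w\rangle_1|\le\frac{\sqrt{a_1}}{8\sqrt\pi}\cdot0.161\left[\theta_1^2\omega_{13}+(1-\theta_1)^2\omega_{24}\right].
\label{J1}
\ee

To the second term we add the quadratic polynomial $\frac12\sqrt{\pi a_1}\,v$, after which its modulus is at most $\frac12\sqrt{\pi a_1}\,|v|$. For $|\tau|\le0.035$,
\[
\|v\|=\frac{|\tau|}{1-\tau}\sqrt{\tfrac32+\tfrac94\tau^2}<\frac4\pi|\tau|.
\]
Therefore
\be
|\langle[g(Y)-g(\xi_1)]w\rangle_1|\le2\sqrt{\frac{a_1}\pi}\,|\tau|\cdot0.161\sqrt{\omega_{13}^2+\omega_{24}^2}.
\label{J2}
\ee
Inserting (\ref{J1}) and (\ref{J2}) into (\ref{J}) gives $J_1\le L_1\sqrt{a_1/2\pi}\,j_1\le\lambda_1P_0\,j_1$, with $j_1$ defined in (\ref{j}).

\end{document}
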